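# A short proof of the braid index formula for pretzel links with antiparallel strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Ernst and Hetyei determined the braid index of every pretzel link whose strips are all antiparallel (their Types 1 and 2). We give a short proof of their theorem, stated as a single formula. The lower bound is read off from one expansion of the HOMFLY-PT polynomial. The upper bound comes from drawing the link on a cylinder and applying Alexander's braiding trick, after one kind of rerouting. No Seifert circles are counted.

## 1. Introduction

Let $p=(p_1,\dots,p_n)$ be a sequence of nonzero integers that are all odd or all even. We call $p$ *odd* or *even* accordingly. Let $L(p)$ be the pretzel link whose $i$-th vertical strip has $|p_i|$ crossings, each with the sign of $p_i$. It is oriented so that, at the top of every strip, the left strand points down and the right strand points up. These are the pretzel links of Type 1 (odd) and Type 2 (even) in [DEH1]. The mirror image of $L(p)$ is $L(-p)$. We write $\mathbf b$ for the braid index.

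Call $p$ *reduced* if

* it does not contain both $1$ and $-1$, and
* either $n\ge3$, or $n=2$ and $p_1p_2>0$.

This excludes only degenerate diagrams. Entries $1$ and $-1$ cancel, $L(p_1)$ is the unknot, and $L(p_1,p_2)$ depends only on $p_1+p_2$. So every $L(p)$ is a trivial link or has a reduced description.

Let $\kappa$ be the number of negative entries of $p$, and $\tau$ the number of entries equal to $1$. When $\kappa=1$, let $-q$ be the negative entry and $m$ the least positive entry. Put

$$
s(p)=\begin{cases}
\min\{\lceil q/2\rceil,\ \lceil m/2\rceil-1\}&\text{if }\kappa=1,\\
1&\text{if }\kappa=\tau+1\ge2,\\
0&\text{otherwise,}
\end{cases}
$$

$$
S=\sum_i\lfloor |p_i|/2\rfloor,\qquad
c=\begin{cases}
2&\text{if $p$ is odd,}\\
1&\text{if $p$ is even and all entries have the same sign,}\\
0&\text{if $p$ is even and both signs occur.}
\end{cases}
$$

**Theorem (Diao–Ernst–Hetyei).** *For every reduced $p$,*

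$$\mathbf b(L(p))=S+c-s(p)-s(-p),$$

*and the Morton–Franks–Williams inequality is an equality for $L(p)$.*

To compare this with [DEH1, Theorems 1.3 and 1.4], let $\alpha_j$ and $\beta_i$ be the values of $\lfloor|\cdot|/2\rfloor$ on the $\kappa^+$ positive and the $\kappa^-$ negative entries. Put $A=\sum\alpha_j$, $B=\sum\beta_i$ and $\alpha=\min\alpha_j$. Up to mirror image we have $\kappa^+\ge\kappa^-$, and the formula gives their list:

| Case | $p$ odd | $p$ even |
|---|---|---|
| $\kappa^-=0$ | $A+2$ | $A+1$ |
| $\kappa^-=1$, $\beta_1<\alpha$ | $A$ if $\kappa^+=2$ and $\beta_1=0$; otherwise $A+1$ | $A$ |
| $\kappa^-=1$, $\beta_1\ge\alpha$ | $A+\beta_1-\alpha+2$ | $A+\beta_1-\alpha+1$ |
| $\kappa^-\ge2$ | $A+B+1$ if exactly $\kappa^+-1$ entries equal $-1$ or exactly $\kappa^--1$ entries equal $1$; otherwise $A+B+2$ | $A+B$ |

Overlapping cases in [DEH1] are to be read in the order listed there. The restriction on $n$ is implicit in that paper and is necessary: for example, $L(5,-3)$ is a Hopf link.

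### Previous work

The alternating case is due to Murasugi and Przytycki [MP] and to Diao, Ernst, Hetyei and Liu [DEHL]. The memoir [MP] also gives bounds in the non-alternating even case. Other orientations of pretzel links are treated in [Le] and [DEH2] and are not considered here.

To my knowledge, [DEH1] contains the only previous proof of the full theorem. Its lower bound uses seven propositions, proved by nested skein inductions. Its upper bound uses Yamada's theorem and case-by-case reductions of the number of Seifert circles. These combine Murasugi–Przytycki moves, "long moves" and "special moves", whose compatibility has to be checked.

### What is new

The contribution of this paper is the proof.

* **Lower bound.** We expand all strips at once and inspect the lowest terms. This replaces all the nested inductions.
* **Upper bound.** The standard diagram, drawn on a cylinder, already gives $\mathbf b\le S+c$. One operation, sending an underpass the other way round the cylinder, gives the saving $s(p)$ in both parities. The construction produces minimal closed braids directly.

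Closed formulas for HOMFLY-PT polynomials of pretzel links are known [GMMMS, MMS]; we derive the ones we need. Lemma 2 is Alexander's trick [Al] in the rectangular form of [Cr, Dy], allowing both overpasses and underpasses as in [LR]. Our rerouting is related to the long moves of [DEH1], but needs no subsequent reduction moves. The pairing of strips in §3.3 and the knot identity in §3.4 also occur in [DEH1].

Apart from the existence of the HOMFLY-PT polynomial and flypes, we quote only two facts: the Morton–Franks–Williams inequality, and that rational tangles with the same fraction are isotopic.

## 2. The lower bound

Normalize the HOMFLY-PT polynomial by
$$v^{-1}H(L_+)-vH(L_-)=zH(L_0),\qquad H(\text{unknot})=1.$$
The $j$-component unlink has polynomial $\delta^{j-1}$, where $\delta=(v^{-1}-v)/z$. Taking the mirror image replaces $v$ by $-v^{-1}$. The Morton–Franks–Williams inequality [Mo, FW] states that
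$$\mathbf b(L)\ge\tfrac12\operatorname{span}_vH(L)+1 .$$

Put $x=v^2$ and $Q(p)=\delta^{n-1}H(L(p))$. For the moment allow zero entries and any $n\ge0$. The empty sequence gives the two-component unlink.

Changing a positive crossing in strip $i$ lowers $p_i$ by $2$, and smoothing it deletes the strip. Since $vz\delta=1-x$, the skein relation becomes
$$Q(\dots,p_i,\dots)-Q(\hat p)=x\,\bigl(Q(\dots,p_i-2,\dots)-Q(\hat p)\bigr),$$
where $\hat p$ is $p$ with $p_i$ deleted. This holds for every integer $p_i$. Writing $p_i=2k_i+\varepsilon$ with $\varepsilon\in\{0,1\}$, we get
$$Q(\dots,p_i,\dots)=x^{k_i}Q(\dots,\varepsilon,\dots)+(1-x^{k_i})\,Q(\hat p).$$
Apply this to every strip. If $Q_j$ denotes $Q(\varepsilon,\dots,\varepsilon)$ with $j$ entries, then
$$Q(p)=\sum_{I\subseteq\{1,\dots,n\}}Q_{|I|}\prod_{i\in I}x^{k_i}\prod_{i\notin I}(1-x^{k_i}).\tag{1}$$
Since $Q_0=Q_1=1$, multiplying out gives
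$$Q(p)=1+\sum_{|I|\ge2}C_{|I|}\prod_{i\in I}x^{k_i},\qquad C_j=\sum_{l=0}^j(-1)^{j-l}\binom jl Q_l.\tag{2}$$

For $j\ge2$, the link $L(0,\dots,0)$ is the $j$-component unlink, and $L(1,\dots,1)$ is the closure of the $2$-braid $\sigma_1^j$. As $\delta^2=(1-x)^2/(xz^2)$, we obtain
$$Q_j=\Bigl(\frac{(1-x)^2}{xz^2}\Bigr)^{j-1}\qquad(\varepsilon=0),\tag{3}$$
and, from the skein relation for $\sigma_1^j$,
$$Q_j=(1-x)Q_{j-1}+(1-x)^2z^{-2}Q_{j-2}\qquad(\varepsilon=1).\tag{4}$$

Thus $Q(p)$ is a Laurent polynomial in $x$ and $z$. Let $\operatorname{ord}$ denote the lowest exponent of $x$. Put
$$K=K(p)=\sum_{p_i<0}\bigl(\lfloor|p_i|/2\rfloor+1\bigr).$$
Let $\eta(p)=1$ if $p$ is even and has a negative entry, and $\eta(p)=0$ otherwise.

**Proposition 1.** *If $p$ is reduced, then $\operatorname{ord}Q(p)=s(p)+\eta(p)-K(p)$.*

*Proof.* **Even $p$.** By (3), for $j\ge2$ the lowest term of $C_j$ is $z^{2-2j}x^{1-j}$. So the lowest terms of the summands in (2) all have positive coefficients and cannot cancel. Hence
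$$\operatorname{ord}Q(p)=\min\Bigl\{0,\ \min_{|I|\ge2}\Bigl(1+\sum_{i\in I}(k_i-1)\Bigr)\Bigr\}.$$
This equals $0$ if $\kappa=0$, and $1-K$ if $\kappa\ge2$. If $\kappa=1$, then $K=q/2+1$, and it equals $\min\{0,\,m/2-K\}=s(p)+1-K$.

**Odd $p$ with $\kappa=1$ and $\tau=0$.** By (4), each $C_j$ is a polynomial in $x$, and $C_2=Q_2-1$ has constant term $z^{-2}$. One of the $k_i$ equals $-K=-\lceil q/2\rceil$. The others are positive, with minimum $\lceil m/2\rceil-1$. So the least value of $\sum_{i\in I}k_i$ in (2) is attained only when $|I|=2$. Again the lowest terms cannot cancel, and
$$\operatorname{ord}Q(p)=\min\{0,\ \lceil m/2\rceil-1-K\}=s(p)-K.$$

**All other odd $p$.** Adjoin to $\mathbb Z[x^{\pm1},z^{\pm1}]$ an element $u$ with $u^2=zu+1$, so that $u^{-1}=u-z$. Define the linear map $\Lambda(f+gu)=g$. The values $F_j=\Lambda(u^j)$ are the Fibonacci polynomials:
$$F_0=0,\quad F_1=1,\quad F_{j+1}=zF_j+F_{j-1},\quad F_{-j}=(-1)^{j+1}F_j.$$
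In particular $F_j\neq0$ for $j\ne0$.

With $\lambda=(1-x)u/z$ we have
$$(1-x)Q_j=\Lambda\bigl((u-xu^{-1})\lambda^j\bigr),$$
because both sides satisfy the recurrence (4) and equal $1-x$ for $j=0,1$. Since $\lambda-1=(u^{-1}-xu)/z$, formula (1) factors as
$$(1-x)Q(p)=\Lambda\Bigl(u\,(1-xu^{-2})\prod_i g_i\Bigr),\qquad g_i=1+x^{k_i}\,\frac{u^{-1}-xu}{z}.\tag{5}$$
The factors are
$$
g_i=\begin{cases}
1+O(x^2)&p_i\ge5,\\
1+xz^{-1}u^{-1}+O(x^2)&p_i=3,\\
z^{-1}u\,(1-x)&p_i=1,\\
z^{-1}u^{-1}x^{k_i}\,(1+O(x))&p_i=-1,\\
z^{-1}u^{-1}x^{k_i}\,(1-xu^2+O(x^2))&p_i\le-3.
\end{cases}
$$
The negative $k_i$ sum to $-K$, so (5) equals
$$z^{-\kappa-\tau}x^{-K}\bigl(F_{1+\tau-\kappa}+O(x)\bigr).$$
If $\kappa\ne\tau+1$, the order is therefore $-K$. In this case $s(p)=0$, as required; note that $\kappa=1$ forces $m=1$ here.

There remains the case $\kappa=\tau+1\ge2$, in which the coefficient of $x^{-K}$ vanishes. Now $p$ contains $1$, so it does not contain $-1$. If $t$ entries equal $3$, the coefficient of $x^{1-K}$ in (5) is $z^{-\kappa-\tau}$ times
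$$\Lambda\bigl(-u^{-2}+tz^{-1}u^{-1}-\tau-\kappa u^2\bigr)=(1-\kappa)z+tz^{-1}\neq0.$$
So the order is $1-K=s(p)-K$. ∎

The lowest power of $v$ in $H(L(p))$ is $n-1+2\operatorname{ord}Q(p)$. By mirror symmetry, the highest is $-(n-1)-2\operatorname{ord}Q(-p)$. Also $K(p)+K(-p)=S+n$ and $\eta(p)+\eta(-p)=2-c$. Therefore
$$
\begin{aligned}
\mathbf b(L(p))\ge\tfrac12\operatorname{span}_vH+1&=2-n-\operatorname{ord}Q(p)-\operatorname{ord}Q(-p)\\
&=S+c-s(p)-s(-p).
\end{aligned}\tag{6}
$$

## 3. The upper bound

### 3.1. Alexander's trick

We draw diagrams on the cylinder $S^1\times\mathbb R$, viewed as the projection sphere without its poles. East is to the right. Our diagrams consist of vertical and horizontal segments, with the horizontal segments at distinct heights. The orientation of the link makes each horizontal segment *eastward* or *westward*.

Call such a diagram *good* if every westward segment is an overpass or an underpass, that is, it is over at all its crossings or under at all of them. There is no condition on eastward segments. The *cost* of a good diagram is
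$$w+\#\{\text{westward segments}\},$$
where $w$ is the total winding number of the diagram round the cylinder, counted positively to the east.

**Lemma 2.** *A good diagram of cost $N$ represents the closure of an $N$-strand braid.*

*Proof.* Replace a westward overpass by the complementary arc of its horizontal circle, again passing over everything. Treat an underpass in the same way, passing under everything. Rerouting an overpass or underpass preserves the link. The new arc is eastward and meets no other horizontal segment, and $w$ rises by one.

After all westward segments have been replaced, $w=N$. Tilt the vertical segments slightly, so that they too run east. The result is a closed braid with $N$ strands. ∎

### 3.2. The basic diagram has cost $S+c$

Place the strips side by side round the cylinder and draw from the top down. Write $D_i$ and $U_i$ for the downward and upward strands of strip $i$. Moving a downward strand to the right produces an eastward segment. Moving an upward strand to the right produces a westward one.

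Start with $n$ eastward caps, from $U_i$ to $D_{i+1}$ (indices mod $n$). Each strip begins in the order $D_iU_i$. Draw each crossing by moving the left strand of the strip to the right across the other, passing over it for a positive crossing and under it for a negative one. Number the crossings of each strip from the top. Exactly the even-numbered crossings use westward segments, and there are $S$ of them.

**Odd $p$.** Each strip ends in the order $U_iD_i$. Close the diagram with eastward cups from $D_i$ to $U_{i+1}$. Then $w=2$, and the cost is $S+2$.

**Even $p$.** Stop just before the last crossing of each strip. We have used $S-n$ westward segments, and the order is $U_1D_1\cdots U_nD_n$. For $i=1,\dots,n$ in turn, join $D_{i+1}$ to $U_i$ by a westward cup. These cups supply the $n$ missing crossings. Here is the case $n=3$, with over- and undercrossings not distinguished:

```
    U1 D1   U2 D2   U3 D3
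    │  │    │  │    │  │
    └──────────┘    │  │
       │    │       │  │
       │    └──────────┘
       │            │
  ─────┘            └─────
```

Now $w=0$ and there are $S$ westward segments. Only the first cup has two crossings. It passes over $D_1$ exactly when $p_1>0$, and over $U_2$ exactly when $p_2<0$.

If both signs occur, number the strips cyclically so that $p_1<0<p_2$. The first cup is then an underpass, so the diagram is good and has cost $S$. If all signs agree, split the first cup by a short vertical step between its two crossings. This gives a good diagram of cost $S+1$.

In every case,
$$\mathbf b(L(p))\le S+c.\tag{7}$$

### 3.3. The detour

Suppose that strip $1$ is negative, and write $D=D_1$ and $U=U_1$. At each odd-numbered crossing of this strip, $D$ runs east under $U$. We may reroute this underpass to run west instead, round the cylinder and under all the other strips. The link is unchanged, and $w$ falls by one.

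To avoid creating a westward segment on $D$, we draw the rerouted diagram differently. We keep $D$ vertical and let the other strips $R_2,\dots,R_n$ pass over it from left to right, one at a time, starting with $R_n$. Each lands immediately to the right of $D$. The cyclic order changes by
$$U\,R_2\cdots R_n\,D\ \longrightarrow\ U\,D\,R_2\cdots R_n,$$
just as it does at the original crossing. Call this operation a *detour*. It lowers the cost by one, provided the other strips can pass over $D$ in a good diagram with no extra westward segments. We use two ways of passing.

**(a) A positive strip passes during its crossings $2j$ and $2j+1$.** Before these crossings the order is $U_i\,D_i\,D$. Move $U_i$ to the right over $D_i$ and $D$. Then move $D_i$ to the right over $D$ and $U_i$.

```
 Ui Di D
 ↑  ↓  ↓
 └────────┐        westward
    │  │  │
    └────────┐     eastward
       │  │  │
       ↓  ↑  ↓
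       D  Ui Di
```

This draws the two positive crossings with one westward segment, as before, and that segment is an overpass.

**(b) Adjacent strips $1$ and $-(2\beta+1)$, with $\beta\ge1$, pass together.** We use the following standard identity, for $e=\pm1$ and $|r|\ge3$.

> **(T)** The strips $r$ and $e$, side by side, form the same tangle as the strip $r+e$ turned through a right angle and stacked on top of the strip $e$.

Indeed, both tangles are rational, and their fractions agree:
$$e+\frac1r=\Bigl(e-\frac1{r+e}\Bigr)^{-1}.$$
Rational tangles with equal fractions are isotopic with their ends fixed [Co, KL].

So we must draw a turned strip $-2\beta$ above one positive crossing. Start from $X^{\downarrow}\,Y^{\uparrow}\,D$, where $X$ and $Y$ are the top ends of the tangle.

1. Create a westward cap passing over $D$ and $Y$, with new legs $Z$ and $W$. The order becomes $X^{\downarrow}Z^{\downarrow}Y^{\uparrow}D\,W^{\uparrow}$.
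2. Draw $2\beta-1$ negative crossings between $Z$ and $Y$ as in §3.2. They use $\beta-1$ westward segments, and the order becomes $X^{\downarrow}Y^{\uparrow}Z^{\downarrow}D\,W^{\uparrow}$.
3. Join $X$ to $Y$ by an eastward cup.
4. Move $Z$ to the right over $D$ and $W$. The order becomes $D\,W^{\uparrow}Z^{\downarrow}$.

For $\beta=1$ the picture is:

```
 X     Y     D
 ↓     ↑     ↓
 │  ┌───────────┐       1. westward
 │  │  │     │  │
 │  └──│──┐  │  │       2. eastward
 └─────┘  │  │  │       3. eastward
          └────────┐    4. eastward
             │  │  │
             ↓  ↑  ↓
             D  W  Z
```

To identify the tangle, erase $D$, which lies under everything. In steps 1 and 2, the strands $Y$ and $Z$ form a strip of $2\beta$ negative crossings. Its upper right end is bent down to $W$, and its lower left end is bent up to $X$. This is the turned strip, and step 4 adds the positive crossing below it.

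The drawing is good. It uses $\beta$ westward segments, which is exactly what the two strips contribute to $S$. Its ends are oriented like those of a single odd strip, so it can serve as one of the $R_i$ in a detour.

**Proposition 3.** *If $p$ is reduced, then $\mathbf b(L(p))\le S+c-s(p)$.*

*Proof.* By (7) we may assume that $s(p)>0$.

Suppose that $\kappa=1$, with $p_1=-q$. For $1\le j\le s(p)$ we have $2j-1\le q$ and $2j+1\le m$. Slide the crossings vertically so that, for each such $j$, one horizontal layer contains just crossing $2j-1$ of strip $1$ and crossings $2j,2j+1$ of every other strip. In each of these disjoint layers, make a detour using (a). When $p$ is even, none of these crossings is the last of its strip, so the cups of §3.2 are unaffected. The cost falls by $s(p)$.

Suppose that $\kappa=\tau+1\ge2$. Then $p$ is odd, and every negative entry is at most $-3$. Take a negative strip as strip $1$. A flype exchanges a one-crossing strip with its neighbour and respects the orientations. So we can pair each of the other $\tau$ negative strips with an adjacent strip having entry $1$. All unpaired positive strips have at least three crossings. Make one detour at the first crossing of the first strip, using (b) for the pairs and (a), with $j=1$, for the unpaired positive strips. The cost falls by $1=s(p)$.

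In both cases Lemma 2 completes the proof. ∎

### 3.4. Proof of the Theorem

Mirror images have the same braid index. If $s(p)=0$ or $s(-p)=0$, then Proposition 3, applied to $-p$ or to $p$, gives an upper bound equal to (6).

Suppose that $s(p)$ and $s(-p)$ are both positive. Then both signs occur, so $n\ge3$. After taking the mirror image if necessary, no entry equals $1$. Positivity of $s$ always implies $\kappa=\tau+1$. Applied to $p$, this says that exactly one entry is negative. Applied to $-p$, it then says that exactly $n-2$ entries equal $-1$. Hence, up to cyclic order,
$$p=(r,-1,r')\qquad\text{with } r,r'\ge3\text{ odd}.$$
Here $s(p)=s(-p)=1$, and we must show that $\mathbf b(L(p))\le S$.

Apply (T) to the first two strips of the knot $L(r,e,r')$. The lower ends of the single crossing $e$ are joined to the lower ends of the strip $r'$, so this crossing becomes part of that strip. What remains is a turned strip $r+e$ beside a strip $r'+e$. The same description holds for $r=e=1$, where the fraction identity in (T) is still valid. The knot therefore depends only on $r+e$ and $r'+e$, and so
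$$L(r,-1,r')=L(r-2,\,1,\,r'-2)$$
as unoriented knots. The braid index of a knot does not depend on its orientation. Applying (7) to the right-hand side gives $\mathbf b(L(p))\le(S-2)+2=S$.

Thus equality holds in (6) for every reduced $p$. ∎
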